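\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tin}{in}
\DeclareMathOperator{\tout}{out}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\LL}{{\normalfont\textsc{Long Linkage}}}
\newcommand{\mB}{\mathbf{B}}

\title{Long Directed Linkages in Almost Single-Exponential Time\\ via Flow Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \LL{} problem asks whether a directed graph contains $p$ vertex-disjoint paths, leading from a set $S$ to a set $T$, that together visit at least $k$ vertices.
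It can be solved in $O^*(2^{O(k)})$ time when $p=1$, and also, using randomization, when the graph is undirected.
For several directed paths, the best known bound is $O^*(p^{O(kp)})$ [Fomin et al., SODA 2023], which can be as large as $2^{\Theta(k^2\log k)}$.

We close this gap up to an inverse-Ackermann factor in the base of the exponential.
We solve \LL{} in randomized $O^*(\alpha(k)^{O(k)})$ time for every $p$, where $\alpha$ is the inverse Ackermann function.
We also solve it in randomized $O^*(2^{O(k+p\log^* p)})$ time, which is single-exponential in $k$ for all $p\le k/\log^* k$, and in deterministic $O^*((p+1)^{O(k)})$ time.

All three algorithms use a win-win analysis.
Either some solution has $O(k)$ vertices, or the potentials of a minimum-cost flow let us separate $k$ initial vertices of a solution from all of its other vertices by controlling the labels of only $O(k)$ of them.
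In both cases the remaining task is a matching problem with $O(k)$ colors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The search for long paths has produced several of the standard tools of parameterized algorithms, including color-coding and efficient representative families \cite{AYZ95,FLPS16}.
The search for disjoint paths is equally central to combinatorial optimization \cite{AMO93}.
This paper is about the problem that combines the two.

Let $G$ be a directed graph on $n$ vertices, let $S$ and $T$ be vertex sets, and let $p\ge 1$.
A \emph{linkage} is a collection of $p$ vertex-disjoint paths, each starting in $S$ and ending in $T$.
Its \emph{length} is the total number of vertices on these paths.
The \LL{} problem, also called \textsc{Longest $(S,T)$-Linkage}, is to decide from $(G,S,T,p,k)$ whether a linkage of length at least $k$ exists.

If $p\ge k$ then every linkage is long enough, and a maximum flow computation gives the answer.
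We therefore assume $p<k\le n$ throughout, and write $O^*(\cdot)$ to hide factors polynomial in $n$.
The problem is difficult because $k$ does not bound the size of a solution: every sufficiently long linkage might pass through most of the graph.

\paragraph{One Directed Path.}
Gabow and Nie \cite{GN08} overcame this difficulty for long directed cycles, and later work brought the running time down to single-exponential \cite{FLPS16,Zeh16}.
For \LL{} with $p=1$, Fomin, Lokshtanov, Panolan, Saurabh, and Zehavi \cite{FLPSZ18} gave an $O^*(4.884^k)$ time algorithm.
Ara\'ujo et al.\ \cite{ACMSS20} obtained parameterized algorithms for the related task of finding two long, internally disjoint paths with common ends.

\paragraph{Many Paths.}
The problem with arbitrary $p$ was studied by Fomin, Golovach, Korhonen, Simonov, and Stamoulis \cite{FGKSS23}.
On \emph{undirected} graphs they solved it in randomized $O^*(2^{k+p})$ time, and Eiben, Koana, and Wahlstr\"om \cite{EKW24} improved this to $O^*(2^k)$.
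These algebraic algorithms solve a more general problem on colored graphs, whose directed version is \textsf{NP}-hard for one path and two colors \cite{FGKSS23}.
So they cannot be expected to carry over to directed graphs.

With a different method, Fomin et al.\ \cite[Theorem~2]{FGKSS23} solved the directed problem in deterministic $O^*(p^{O(kp)})$ time.
To our knowledge nothing faster was known, even with randomization.
This leaves open whether many directed paths are substantially harder to find than one directed path or many undirected ones.
We show that they are not.

\begin{theorem}
\label{thm:main}
There is a randomized algorithm for \LL{} on directed graphs with running time $O^*(\alpha(k)^{O(k)})$.
\end{theorem}

Here $\alpha$ is the inverse Ackermann function, defined in Section~\ref{sec:prelim}.
It is at most $4$ unless $k$ exceeds a tower of two thousand twos.
Still, it is unbounded, and we do not prove an $O^*(2^{O(k)})$ bound for every $p$.
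We do prove that bound unless $p$ is within a factor $\log^* k$ of $k$.

\begin{theorem}[Single-Exponential Time]
\label{thm:single}
There is a randomized algorithm for \LL{} on directed graphs with running time $O^*(2^{O(k+p\log^* p)})$.
\end{theorem}

Previously, single-exponential time was known only for constant $p$.
Both algorithms always reject no-instances, and accept yes-instances with probability at least $2/3$.

\paragraph{Deterministic Algorithms.}
Without randomization, our method removes the factor $p$ from the exponent in \cite{FGKSS23}.

\begin{theorem}
\label{thm:det}
There is a deterministic algorithm for \LL{} on directed graphs with running time $O^*((p+1)^{O(k)})$.
\end{theorem}

\paragraph{Our approach.}
We look for a vertex set that contains at least $k$ vertices from the beginning of a solution, and to which that solution never returns.
Given such a set, we can treat the vertices inside it by color-coding and those outside it by matching.
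If a solution of length $O(k)$ exists, the whole vertex set will do.
Otherwise, we use flow duality to show that a suitable set can be sampled.

\subsection{Technical Overview}
\label{subsec:overview}

A \emph{head} of a linkage $L$ is a vertex set formed by taking an initial segment, possibly empty, of each path of $L$.
A \emph{tail} is formed in the same way from final segments.
A vertex set $R$ is an \emph{$h$-region} if, for some linkage $L$, the set $R\cap V(L)$ is a head of $L$ with exactly $h$ vertices.
There is no bound on $|R|$.
An $h$-region with $h\ge k$ certifies a yes-instance, and our first lemma checks such certificates.

\begin{lemma}[Region Testing]
\label{lem:test}
Given a vertex set $R$ and an integer $h\ge 1$, we can decide whether $R$ is an $h$-region in randomized $O^*((2e)^h)$ time with no false positives, and in deterministic $O^*(2^{O(h)}p^h)$ time.
\end{lemma}

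Call an instance \emph{stretched} if it has a linkage of length at least $k$, and every such linkage has length at least $9k$.
Most of our work goes into the next statement.

\begin{lemma}[Region Sampling]
\label{lem:sample}
On stretched instances, we can do each of the following.
\begin{enumerate}
\item[\textup{(i)}] In polynomial time, sample a set that is a $k$-region with probability at least $\alpha(k)^{-O(k)}$.
\item[\textup{(ii)}] In polynomial time, sample a set that is a $k$-region with probability at least $2^{-O(k+p\log^* k)}$.
\item[\textup{(iii)}] In deterministic $O^*((p+1)^{O(k)})$ time, list a family of sets that includes a $k$-region.
\end{enumerate}
\end{lemma}

With these lemmas, the algorithms have three steps.

\begin{description}
\item[Step 1: Short Solution $\Rightarrow$ Trivial Region]\hfill

For each $h$ with $k\le h<9k$, accept if the whole vertex set is an $h$-region.

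\item[Step 2: No Short Solution $\Rightarrow$ Few Candidate Regions]\hfill

Generate candidate sets with Lemma~\ref{lem:sample}.

\item[Step 3: Test the Candidates]\hfill

Accept if Lemma~\ref{lem:test} shows that some candidate is a $k$-region.
\end{description}

To explain \textbf{Step 2}, we start with $p=1$, where the argument is essentially that of \cite{Zeh16,FLPSZ18}.
Take a shortest solution, and delete its last $k$ vertices.
What remains of the solution is a shortest path in what remains of the graph.
Hence the first $k$ breadth-first layers around its starting vertex form a $k$-region.
We do not know which vertices to delete, but random separation \cite{CCC06} deletes them and spares the first $k$ vertices with probability $4^{-k}$.

When $p>1$, the paths of a shortest solution are only jointly optimal.
One path may have a shortcut through a vertex that another path needs.
A ball around a source can then follow this shortcut and swallow distant parts of the solution.

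We describe these shortcuts using the potentials of a minimum-cost flow, which we read as \emph{times}.
Each solution vertex occupies an interval of time, and any other vertex advances time by at most one unit.
Consequently, a path with $r$ vertices cannot get past a window of $r$ time units unless it uses a solution vertex that is active during the window.
We give each source a radius $2^x$ and a window of that size, and we bar its ball from the vertices active in that window.

It remains to guess, for $O(k)$ vertices, which radii they must bar.
There are $O(\log k)$ radii, and guessing a threshold for each vertex already gives an $O^*((\log k)^{O(k)})$ time algorithm.
However, the time intervals along a path are disjoint, so most of its vertices need to bar only a short range of radii.
We measure these ranges at $\alpha(k)$ levels of coarseness, and on average the level is nearly all that has to be guessed.
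The levels come from the type of interval hierarchy used for range queries by Yao \cite{Yao82} and by Alon and Schieber \cite{AS87}.

\paragraph{Comparison with the Previous Algorithm.}
The directed algorithm of \cite{FGKSS23} also colors a bounded part of a solution, and it extends an argument for two undirected paths from \cite{FGSS22}.
That part contains up to order $k$ vertices from \emph{each} path, and the colors tell the paths apart.
In our analysis the potentials select $O(k)$ vertices \emph{in total}, spread unevenly over the paths, and the randomized algorithms never guess which path a vertex belongs to.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects notation and known tools.
We prove Lemma~\ref{lem:test} in Section~\ref{sec:test} and Lemma~\ref{lem:sample} in Section~\ref{sec:regions}.
Section~\ref{sec:algorithms} derives the three theorems, and Section~\ref{sec:conclusion} lists the questions that remain.

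\section{Preliminaries}
\label{sec:prelim}

\paragraph{General Notation.}
We write $[a]=\set{1,\dots,a}$.
An \emph{interval} is a possibly empty set of consecutive integers.
Logarithms have base two, and $\log^*$ is the iterated logarithm.
For integers $a\ge 0$, let
\[
F_0(a)=a+1 \qquad\text{and}\qquad F_{d+1}(a)=\underbrace{F_d\circ\dots\circ F_d}_{a+2\text{ times}}(a).
\]
Thus $F_1(a)=2a+2$ and $F_2(a)=2^{a+2}(a+2)-2$.
We let $\alpha(k)$ be the least $d\ge 2$ with $F_d(0)>k$.
This agrees with the usual inverse Ackermann function up to an additive constant.

\paragraph{Graph Notation.}
Let $V$ be the vertex set of $G$, which we may assume has no loops.
We form $G^+$ by adding \emph{sources} $\hat S=\set{s_1,\dots,s_p}$ and \emph{sinks} $\hat T=\set{t_1,\dots,t_p}$, together with all arcs from $\hat S$ to $S$ and from $T$ to $\hat T$.
We view a linkage $L$ as a family of disjoint paths $P_1,\dots,P_p$ in $G^+$, where $P_j$ leads from $s_j$ to a sink.
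Sources and sinks are not in $V$.
They do not count toward the length $|L|$, and they do not belong to $V(L)$ or to any head, tail, or region.

\paragraph{Flows and Hashing.}
We use the optimality conditions for minimum-cost flows \cite[Chapter~9]{AMO93} and the perfect hash families of Naor, Schulman, and Srinivasan \cite{NSS95}.

\begin{proposition}[Flow Potentials]
\label{prop:flow}
Consider a network with integer supplies and demands, nonnegative integer costs, and integer or infinite capacities.
Let $f$ be a cheapest integral feasible flow.
Then there is an integer function $\pi$ on the nodes such that each arc $(a,b)$ of cost $c$ satisfies $\pi(b)-\pi(a)\le c$ if $f$ does not saturate it, and $\pi(b)-\pi(a)\ge c$ if $f$ uses it.
\end{proposition}

\begin{proposition}[Perfect Hashing]
\label{prop:hash}
In $O^*(2^{O(q)})$ time we can list maps from $V$ to $[q]$ such that every set of at most $q$ vertices is mapped injectively by one of them.
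\end{proposition}

\paragraph{Algebraic Preliminaries.}
Fix a prime field $\mathbb F$ with $20n\le|\mathbb F|\le 40n$.
The \emph{squarefree ring} on $h$ variables is $\mathbb F[y_1,\dots,y_h]/\langle y_1^2,\dots,y_h^2\rangle$.
Multiplication in this ring is subset convolution, which takes $O^*(2^h)$ time \cite{BHKK07}.
Determinants can be computed with polynomially many ring operations and no divisions \cite{Ber84}.
Together, these results give the following.

\begin{proposition}[Squarefree Determinants]
\label{prop:det}
The determinant of a matrix of order $\poly(n)$ over the squarefree ring on $h$ variables can be computed in $O^*(2^h)$ time.
\end{proposition}

\begin{proposition}[Identity Testing \cite{Sch80}]
\label{prop:sz}
A nonzero polynomial of total degree $d$ over $\mathbb F$ vanishes at a uniformly random point with probability at most $d/|\mathbb F|$.
\end{proposition}

\section{Testing a Region}
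\label{sec:test}

We first reduce region testing to a matching problem in which edges consume colors.
We solve that problem by evaluating a matching polynomial over the squarefree ring.
This technique was used for coloring graphs with a small modulator by Akmal and Koana \cite{AK25}, building on Gutin et al.\ \cite{GMOW21}.

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $W=V\setminus R$, and fix a coloring of $R$ with colors from $[h]$.
For $j\in[p]$ and $C\subseteq[h]$, let $E(j,C)$ consist of those $w\in W\cup\hat T$ for which $G^+$ has a path from $s_j$ to $w$ whose internal vertices lie in $R$, have distinct colors, and use exactly the colors in $C$.
The usual dynamic program for colorful paths \cite{AYZ95} computes all these sets in $O^*(2^h)$ time.

A \emph{plan} consists of a bijection $\sigma\colon \hat S\cup W\to\hat T\cup W$ and a partition of $[h]$ into possibly empty sets $C_1,\dots,C_p$, such that
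\begin{itemize}
\item $\sigma(s_j)\in E(j,C_j)$ for each $j\in[p]$, and
\item for each $u\in W$, either $\sigma(u)=u$ or $(u,\sigma(u))$ is an arc.
\end{itemize}

\begin{claim}[Plans and Linkages]
\label{claim:plan}
A plan exists if and only if, for some linkage $L$, the set $R\cap V(L)$ is a head containing each color exactly once.
\end{claim}
\begin{claimproof}
Given a plan, start at $s_j$ and apply $\sigma$ repeatedly.
Since $\sigma$ is injective and no source is in its image, we reach a sink without repeating a vertex, and the $p$ sequences obtained in this way are disjoint.
Replace the first step of the $j$th sequence by a path witnessing $\sigma(s_j)\in E(j,C_j)$.
The inserted vertices lie in $R$, and they are distinct because their colors are.
All later vertices lie outside $R$.
This gives the required linkage.

Conversely, take such a linkage.
Let $C_j$ be the set of colors on $P_j$, and let $\sigma(s_j)$ be the first vertex of $P_j$ in $W\cup\hat T$.
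As $R\cap V(L)$ is a head, no later vertex of $P_j$ lies in $R$.
Let $\sigma$ send each vertex of $W\cap V(L)$ to its successor, and fix the other vertices of $W$.
This is a plan.
\end{claimproof}

Define a matrix $\mB$ with rows $\hat S\cup W$ and columns $\hat T\cup W$ as follows, where each $z$ is a separate indeterminate and $u\in W$:
\[
\mB[s_j,w]=\sum_{C:\,w\in E(j,C)} z_{j,w,C}\prod_{i\in C}y_i,
\qquad
\mB[u,w]=\begin{cases} z_{u,w}&\text{if $u=w$ or $(u,w)$ is an arc,}\\ 0&\text{otherwise.}\end{cases}
\]
The coefficient of $y_1\cdots y_h$ in $\det\mB$ is the sum, over all plans, of
\[
\pm\prod_{j\in[p]}z_{j,\sigma(s_j),C_j}\prod_{u\in W}z_{u,\sigma(u)}.
\]
A plan can be read off from its monomial, so nothing cancels.
Hence this coefficient, which has degree at most $2n$, is nonzero exactly when a plan exists.
We give the $z$ variables random values and evaluate it in $O^*(2^h)$ time by Proposition~\ref{prop:det}.
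By Proposition~\ref{prop:sz}, if a plan exists then the value is nonzero with probability at least $9/10$.

By Claim~\ref{claim:plan}, no coloring admits a plan unless $R$ is an $h$-region.
If it is one, a uniformly random coloring is injective on the witnessing head with probability $h!/h^h\ge e^{-h}$, and then a plan exists.
So $O(e^h)$ independent trials give the randomized algorithm.

For the deterministic algorithm, we take the colorings from Proposition~\ref{prop:hash} and try all $p^h$ partitions of $[h]$.
Once the partition is fixed, finding $\sigma$ is a bipartite perfect matching problem.
\end{proof}

\section{Regions from Flow Potentials}
\label{sec:regions}

Let $m=\lfloor\log(3k)\rfloor$, and call the elements of $M=\set{0,\dots,m}$ \emph{classes}.
A \emph{labeling} gives each source either a class or the symbol $\bot$, and gives each $v\in V$ a set $K(v)\subseteq M$ of classes that $v$ \emph{bars}.

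The \emph{reach} of a labeling is the set of all $v\in V$ with the following property.
For some class $x$, there is a path with at most $2^x$ arcs from a source of class $x$ to $v$, on which no vertex of $V$ (including $v$) bars $x$.
We can compute the reach by breadth-first search.
All of our candidate regions arise in this way.

\paragraph{A Sufficient Condition.}
The next lemma shows that the reach is a $k$-region as soon as $O(k)$ labels are right, whatever the other labels are.

\begin{lemma}
\label{lem:structure}
Every stretched instance has a linkage $L$ with paths $P_1,\dots,P_p$, a head $A$ of $L$ with $|A|=k$, a set $X\subseteq V\setminus A$ with $|A\cup X|\le 10k$, values $x_1,\dots,x_p\in M\cup\set{\bot}$, and intervals $I(v)$ for $v\in A$, with the following properties.
Write $A_j$ for the part of $A$ on $P_j$.
\begin{enumerate}
\item[\textup{(a)}] We have $\sum_{j:\,x_j\ne\bot}2^{x_j}\le 3k$, and $A_j$ is empty if $x_j=\bot$.
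\item[\textup{(b)}] For $v\in A_j$ we have $I(v)\subseteq\set{x_j+1,\dots,m}$.
For each $j$ and $y$, at most one $v\in A_j$ has $\set{y,y+1}\subseteq I(v)$.
\item[\textup{(c)}] Call a labeling \emph{good} if it gives each $s_j$ the value $x_j$, has $K(v)=M$ for all $v\in X$, and has $I(v)\subseteq K(v)$ and $x_j\notin K(v)$ for all $j$ and $v\in A_j$.
Then the reach $R$ of every good labeling satisfies $R\cap V(L)=A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be shortest among the linkages of length at least $k$, so $|L|\ge 9k$.
Fix a tail $B$ of $L$ with exactly $k$ vertices, and let $Z=V\setminus B$.

\begin{claim}[Times]
\label{claim:times}
There are integers $\tin(v)$ for $v\in Z$ and $\tout(v)$ for $v\in\hat S\cup Z$ such that
\begin{enumerate}
\item[\textup{(T1)}] $\tin(v)\le\tout(u)$ for each arc $(u,v)$ from $\hat S\cup Z$ to $Z$, with equality on arcs of $L$;
\item[\textup{(T2)}] $\tout(v)\le\tin(v)+1$ for $v\in Z\setminus V(L)$;
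\item[\textup{(T3)}] $\tout(v)\ge\tin(v)+1$ for $v\in Z\cap V(L)$.
\end{enumerate}
\end{claim}
\begin{claimproof}
Let $U$ consist of the first vertex in $B\cup\hat T$ on each path of $L$.
Build a network with nodes $v^+$ for $v\in\hat S\cup Z$ and $v^-$ for $v\in Z\cup U$.
For each $v\in Z$, add an arc $(v^-,v^+)$ of capacity $1$ and cost $1$.
For each arc $(u,v)$ of $G^+$ from $\hat S\cup Z$ to $Z\cup U$, add an arc $(u^+,v^-)$ of infinite capacity and cost $0$.
Each $s_j^+$ supplies one unit, and each $u^-$ with $u\in U$ demands one unit.

The parts of $L$ from $\hat S$ to $U$ form a feasible flow $f$ of cost $|L|-k$.
Suppose that some integral feasible flow were cheaper.
Discarding its cycles leaves $p$ disjoint paths from $\hat S$ to $U$ with fewer than $|L|-k$ internal vertices in total, all in $Z$.
Continue these paths from $U$ along $L$.
The result is a linkage that contains $B$ and is shorter than $L$, which contradicts the choice of $L$.

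So Proposition~\ref{prop:flow} applies to $f$, and we set $\tin(v)=\pi(v^-)$ and $\tout(v)=\pi(v^+)$.
\end{claimproof}

By (T1) and (T3), the values $\tin(v)$ strictly increase along each path of $L$.
Thus the number of $v\in Z\cap V(L)$ with $\tin(v)<\tau$ grows by at most $p<k$ when $\tau$ increases by one.
It starts at $0$ and ends at $|L|-k\ge 8k$, so for some integer $\tau$ it lies between $8k$ and $9k$.
Subtract this $\tau$ from all times, and call a vertex $v\in Z\cap V(L)$ \emph{early} if $\tin(v)<0$.
The early vertices form a head.
Let $N_j$ be their number on $P_j$, so that
\[
8k\le N_1+\dots+N_p\le 9k.
\]

If $N_j\le 2$, put $x_j=\bot$.
Otherwise, let $x_j$ be the largest integer with $3\cdot 2^{x_j}\le N_j$.
Then $N_j/6<2^{x_j}\le N_j/3$, and therefore
\[
k\le\frac{8k-2p}{6}\le\sum_{j:\,x_j\ne\bot}2^{x_j}\le 3k.
\]
In particular, each $x_j\ne\bot$ is a class.
We can now choose a head $A$ of exactly $k$ vertices, with $|A_j|\le 2^{x_j}$ when $x_j\ne\bot$ and $A_j=\emptyset$ otherwise.
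Let $X$ consist of $B$ and the early vertices outside $A$.
Then $|A\cup X|\le 10k$, and (a) holds.

Suppose $x_j\ne\bot$, and write $P_j$ as $s_j=v_0,v_1,v_2,\dots$.
Since $\tin(v_{N_j})\le -1$, for $0\le i\le 2^{x_j}$ we get
\begin{equation}
\label{eq:early}
\tout(v_i)=\tin(v_{i+1})\le-(N_j-i)\le-2^{x_j+1}.
\end{equation}

The \emph{window} of a class $y$ is the interval $J_y=\set{-2^{y+1}+1,\dots,-2^y}$.
These windows are disjoint, and $J_{y+1}$ immediately precedes $J_y$.
The \emph{stay} of a vertex $v\in Z\cap V(L)$ is the nonempty interval $\set{\tin(v)+1,\dots,\tout(v)}$.
Let $I(v)$ be the set of classes whose windows meet the stay of $v$.
This is an interval, and it is empty unless $v$ is early.

By \eqref{eq:early}, for $v\in A_j$ all elements of $I(v)$ exceed $x_j$.
If $\set{y,y+1}\subseteq I(v)$, then the stay of $v$ contains $-2^{y+1}$.
Stays along one path are disjoint, so (b) follows.

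\begin{claim}[Windows Are Barriers]
\label{claim:barrier}
Let $x=x_j\ne\bot$.
Let $s_j=w_0,w_1,\dots,w_\ell$ be a path in $G^+$ with $\ell\le 2^x$ and $w_1,\dots,w_\ell\in Z$.
If $x\notin I(w_i)$ for every $w_i\in V(L)$, then every $w_i\in V(L)$ is early.
\end{claim}
\begin{claimproof}
We show by induction that $\tout(w_i)\le-2^{x+1}+i$.
For $i=0$ this is \eqref{eq:early}.
For $i\ge 1$, the induction hypothesis and (T1) give
\begin{equation}
\label{eq:step}
\tin(w_i)+1\le-2^{x+1}+i\le-2^x.
\end{equation}
If $w_i\notin V(L)$, then (T2) completes the step.
If $w_i\in V(L)$, then by \eqref{eq:step} its stay begins no later than the last element of $J_x$.
The stay misses $J_x$, so it ends before $J_x$ begins, that is, $\tout(w_i)\le-2^{x+1}$.
This completes the induction, and \eqref{eq:step} shows that $\tin(w_i)<0$ for all $i\ge1$.
\end{claimproof}

To prove (c), let $R$ be the reach of a good labeling.
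The set $A_j$ has at most $2^{x_j}$ vertices and none of them bars $x_j$, so following $P_j$ shows that $A_j\subseteq R$.

Conversely, let $v\in R\cap V(L)$, and take a path that puts $v$ in the reach, starting from a source of class $x$.
This path avoids $X$, so its vertices after the source lie in $Z$.
It also avoids every $w\in Z\cap V(L)$ with $x\in I(w)$.
Indeed, such a vertex is early, so it lies in $A\cup X$, and in either case it bars $x$.
By Claim~\ref{claim:barrier}, the vertex $v$ is early.
Since $v\notin X$, we conclude that $v\in A$.
\end{proof}

\paragraph{Sampling a Good Labeling.}
We define increasingly coarse partitions of $M$ into intervals, called \emph{blocks}.
The blocks of \emph{tier} $0$ are the singletons.
To form tier $d+1$, scan the blocks of tier $d$ in increasing order.
If the first unused block starts at $a$, merge it with the next $a+1$ blocks (or with all remaining blocks, if there are fewer), and repeat.
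We will use two consequences of this construction.
\begin{itemize}
\item A block of tier $d+1$ containing $x$ consists of at most $x+2$ blocks of tier $d$.
\item A block of tier $d$ that starts at $a$ ends at $\min\set{F_d(a)-1,m}$.
\end{itemize}
Let $b_d$ be the number of blocks of tier $d$.

\begin{lemma}
\label{lem:random}
For every integer $D$ with $1\le D\le k$, we can sample a labeling in polynomial time that, on a stretched instance, is good with probability at least $(D+1)^{-O(k)}\,2^{-pb_D}$.
\end{lemma}

\begin{proof}
All choices below are independent.
Each source receives class $x\in M$ with probability $2^{-x-2}$, and receives $\bot$ with the remaining probability, which exceeds $1/2$.
Each $v\in V$ picks one of the following $D+3$ rules uniformly at random, and uses it to draw $K(v)$.
\begin{itemize}
\item \emph{Full rule.} Put $K(v)=M$.
\item \emph{Threshold rule.} Draw $x\in M$, giving each value $x$ probability at least $2^{-x-1}$. Put $K(v)=\set{x+1,\dots,m}$.
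\item \emph{Tier-$d$ rule, for $0\le d\le D$.} Select each block of tier $d$ with probability $1/2$, and let $K(v)$ be the union of the selected blocks.
\end{itemize}

Fix the objects from Lemma~\ref{lem:structure}.
By (a), all sources receive the right values with probability at least $2^{-2p-3k}\ge 2^{-5k}$.
We prescribe the full rule for the vertices of $X$, and below we prescribe a rule for each vertex of $A$.
All these rules are picked with probability at least $(D+3)^{-10k}$.
Condition on this event.
For each $j$ with $x=x_j\ne\bot$, we bound the probability $q_j$ that every $v\in A_j$ draws a set containing $I(v)$ and omitting $x$.

Suppose first that $2^x<D^2$.
We prescribe the threshold rule throughout $A_j$.
By (b), drawing the threshold $x$ is a success, so
\begin{equation}
\label{eq:small}
q_j\ge(2D^2)^{-|A_j|}.
\end{equation}

Now suppose that $2^x\ge D^2$.
For $0\le d\le D$ let $Q_d$ be the block of tier $d$ containing $x$, and put $Q_{D+1}=M$.
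Thus
\[
\set{x}=Q_0\subseteq Q_1\subseteq\dots\subseteq Q_{D+1}=M.
\]
If $I(v)\subseteq Q_{d+1}\setminus Q_d$ for some $d\le D$, call $v\in A_j$ \emph{regular}, and prescribe the tier-$d$ rule for the least such $d$.
For the other vertices of $A_j$, prescribe the threshold rule.

If $v$ is not regular, then $I(v)$ is an interval above $x$ that contains both $\max Q_d$ and $\max Q_d+1$ for some $d\in[D]$.
By (b), there are at most $D$ such vertices.
They all succeed with probability at least $2^{-D(x+1)}$.

Next consider a regular vertex $v$ with the tier-$d$ rule, and let $\ell(v)$ count the blocks of tier $d$ that meet $I(v)$.
None of these blocks is $Q_d$.
The vertex succeeds if it selects all of them and does not select $Q_d$, which has probability $2^{-\ell(v)-1}$.
The interval $I(v)$ crosses at least $\ell(v)-1$ boundaries between consecutive tier-$d$ blocks of $Q_{d+1}$.
By (b), each boundary is crossed by the interval of at most one vertex of $A_j$.
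The set $Q_{d+1}$ contains at most $x+2$ blocks of tier $d$ if $d<D$, and $b_D$ blocks if $d=D$.
Summing over all tiers gives
\[
\sum_{v\text{ regular}}(\ell(v)+1)\le 2|A_j|+D(x+2)+b_D.
\]
Since $D\le 2^{x/2}$ and $2x+3\le 4\cdot 2^{x/2}$, we have $D(2x+3)\le 4\cdot 2^x$.
Combining the two kinds of vertices,
\begin{equation}
\label{eq:large}
q_j\ge 2^{-2|A_j|-4\cdot 2^x-b_D}.
\end{equation}

Finally, multiply \eqref{eq:small} and \eqref{eq:large} over the paths, using $|A|=k$ and (a).
The labeling is good with probability at least
\[
2^{-5k}\cdot(D+3)^{-10k}\cdot(2D^2)^{-k}\cdot 2^{-14k-pb_D}=(D+1)^{-O(k)}\,2^{-pb_D}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
The reach of a good labeling is a $k$-region by Lemma~\ref{lem:structure}(c), so it is enough to produce good labelings.

For (i), apply Lemma~\ref{lem:random} with $D=\alpha(k)$.
As $k\ge2$, we have $F_D(0)>k\ge m$, and hence $b_D=1$.

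For (ii), apply it with $D=2$.
The blocks of tier $2$ start at $0,F_2(0),F_2(F_2(0)),\dots$, and $F_2(a)\ge 2^a$.
Hence $b_2=O(\log^* k)$.

For (iii), try every set $Y\subseteq M$ with $|Y|\le p$.
There are at most $2^{m+1}\le 6k$ of these.
For each $Y$, try all assignments of values from $Y\cup\set{\bot}$ to the sources, and all maps $g\colon V\to[10k]$ from Proposition~\ref{prop:hash}.
Then try all ways to assign to each element of $[10k]$ either the set $M$ or a set $\set{x+1,\dots,m}$ with $x\in Y$, and let $K(v)$ be the set assigned to $g(v)$.
Since $p<k$, this lists $O^*((p+1)^{O(k)})$ labelings.

Consider the choice in which $Y=\set{x_1,\dots,x_p}\setminus\set{\bot}$, the sources have the right values, and $g$ is injective on $A\cup X$.
One of the resulting labelings has $K(v)=M$ on $X$ and $K(v)=\set{x_j+1,\dots,m}$ on each $A_j$.
By Lemma~\ref{lem:structure}(b), it is good.
\end{proof}

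\section{Algorithms for Long Linkages}
\label{sec:algorithms}

We now carry out the three steps from Section~\ref{subsec:overview}.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:single}]
For each $h$ with $k\le h<9k$, use the randomized test of Lemma~\ref{lem:test} to check whether $V$ is an $h$-region.
Next, let $\rho$ be the success probability guaranteed by part (i) or part (ii) of Lemma~\ref{lem:sample}.
Draw $\lceil 3/\rho\rceil$ sets from the corresponding sampler, and check whether each is a $k$-region.
We repeat every test a constant number of times so that it errs with probability at most $1/10$, and we accept if any test succeeds.

The tests have no false positives, so we accept only yes-instances.
Conversely, consider a yes-instance.
If it has a linkage of length $h$ with $k\le h<9k$, then $V$ is an $h$-region, and we accept with probability at least $9/10$.
Otherwise the instance is stretched.
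Some sampled set is then a $k$-region with probability at least $1-e^{-3}$, and we accept with probability at least $\frac{9}{10}(1-e^{-3})>2/3$.

The running time is $O^*((2e)^{9k}+(2e)^k/\rho)$.
With the first sampler this is $O^*(\alpha(k)^{O(k)})$.
With the second it is $O^*(2^{O(k+p\log^* k)})$.
If $p\le\sqrt k$ then $p\log^* k=O(k)$, and otherwise $\log^* k=O(\log^* p)$.
So the second bound is $O^*(2^{O(k+p\log^* p)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Run the same algorithm with the deterministic test of Lemma~\ref{lem:test} and the candidates from Lemma~\ref{lem:sample}(iii).
The same two cases show that it accepts exactly the yes-instances.
It performs $O^*((p+1)^{O(k)})$ tests, each with $h<9k$, and each test takes $O^*(2^{O(k)}p^{9k})$ time.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We reduced the running time for \LL{} on directed graphs from $O^*(p^{O(kp)})$ to $O^*(\alpha(k)^{O(k)})$ with randomization, and to $O^*((p+1)^{O(k)})$ without it.
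We also extended the range in which single-exponential time is known from constant $p$ to all $p\le k/\log^* k$.

Can the problem be solved in $O^*(2^{O(k)})$ time for every $p$?
Our only loss is in Lemma~\ref{lem:random}, where we guess the tier at which a vertex separates its own class from the classes it bars.
Avoiding this guess may require the matching computation to choose the region, instead of receiving it as input.

It would also be interesting to match Theorem~\ref{thm:main} deterministically.
The main obstacle is Lemma~\ref{lem:test}.
The determinant examines all $p^h$ distributions of colors among the paths at once, and we do not know how to do this in $O^*(2^{O(h)})$ time without randomness.

Finally, breadth-first layers are a standard ingredient of algorithms for a single long path.
Are there other such algorithms that extend to many paths once these layers are replaced by flow potentials?

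\end{document}
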